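\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\EE}{\mathbb{E}}

\title{Better Approximations for Unsplittable Cumulative Vehicle Routing with Stochastic and Known Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cumulative Vehicle Routing Problem (Cu-VRP) charges a capacitated vehicle both for the distance it travels and for the goods it carries. In the version with stochastic demands (Cu-VRPSD), a demand is revealed only when the vehicle reaches the customer. We give a randomized $2.7$-approximation algorithm for unsplittable Cu-VRPSD, improving the ratio $3.456$ of Zhao and Xiao (2025). It also improves their recent ratio $3$ for the special case in which only distance is charged. The algorithm does not use the demand distributions, and its guarantee holds for every realization against the optimum that knows all demands. For known demands, we give a deterministic $2.4$-approximation algorithm for the classical unsplittable Vehicle Routing Problem, improving the ratio $2.5$ of Wang (2026). From it we derive a deterministic $2.58$-approximation algorithm for unsplittable Cu-VRP.
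\end{abstract}

\section{Introduction}
The Vehicle Routing Problem (VRP)~\cite{DR59} asks for a shortest itinerary along which a vehicle of capacity $Q$, based at a depot, delivers the demands of $n$ customers in a metric space. We study the \emph{unsplittable} variant, where a customer must receive its whole demand in one delivery. The \emph{splittable} variant drops this requirement.

The Cumulative VRP (Cu-VRP)~\cite{KKY08} replaces length by a model of fuel consumption: moving one unit of distance with load $x$ costs $a+bx$, for given $a,b\ge0$. VRP is the case $b=0$.

In VRP with Stochastic Demands (VRPSD)~\cite{B92} and in its cumulative version Cu-VRPSD~\cite{GMS20}, demands are independent random variables that are observed on arrival. The cumulative objective makes a shortage expensive in two ways. The vehicle must travel to the depot, and it must also pay for taking its insufficient load there and back.

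\subsection{Related Works}
For the stochastic problems, an approximation ratio compares the expected cost of a polynomial-time policy with that of an optimal adaptive policy. We quote all ratios using the $1.5$-approximation for metric TSP~\cite{C76,S78}.

\textbf{VRP(SD).}
Partitioning a TSP tour gives the ratios $2.5$ for splittable VRP~\cite{HR85} and $3.5$ for unsplittable VRP~\cite{AG87}. Blauth, Traub and Vygen~\cite{BTV23} lowered both by a small constant. Friggstad et al.~\cite{FMRS} reached $3.194$ for the unsplittable case; see~\cite{ZX26a} for later refinements. Gupta, Nagarajan and Ravi~\cite{GNR12} obtained $2.5$ and $3.5$ for the two variants of VRPSD, and Zhao and Xiao~\cite{ZX25} improved the latter to $3.25$.

Recently, Zhao and Xiao~\cite{ZX26b} constructed a new TSP tour by weighted matroid parity. It yields the ratios $2$ and $3$ for splittable and unsplittable VRPSD, and $2+\ln2+\varepsilon$ for unsplittable VRP. They also proved that the ratio $3$ cannot be improved by policies that serve the customers in a fixed order. Wang~\cite{W26} combined their tour with quota trees and local search to obtain $2.5$ for unsplittable VRP.

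\textbf{Cu-VRP(SD).}
For the unsplittable variants, Gaur, Mudgal and Singh gave the ratios $4$ for Cu-VRP~\cite{GMS13} and $6$ for Cu-VRPSD~\cite{GMS20}. Zhao and Xiao~\cite{ZX25} improved these to $3.194$ and $3.456$, and obtained $2.5$ for both splittable variants.

\subsection{Our Results}
Table~\ref{tab} lists our ratios next to the best earlier ones known to us.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c}
\hline
\textbf{Problem} & \textbf{Previous Ratio} & \textbf{This Paper}\\
\hline
Cu-VRPSD & $3.456$~\cite{ZX25} & $\mathbf{2.7}$ (Thm.~\ref{thm:main})\\
VRPSD & $3$~\cite{ZX26b} & $\mathbf{2.7}$ (Cor.~\ref{cor:vrpsd})\\
VRP & $2.5$~\cite{W26} & $\mathbf{2.4}$ (Thm.~\ref{thm:vrp})\\
Cu-VRP & $3.194$~\cite{ZX25} & $\mathbf{2.58}$ (Thm.~\ref{thm:cu})\\
\hline
\end{tabular}
\caption{Approximation ratios for the unsplittable problems.}
\label{tab}
\end{table}

\textbf{Stochastic Demands.}
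We keep the framework of~\cite{ZX25}. The vehicle follows a TSP tour with a random initial load, as in~\cite{GNR12}, and defers some customers, who are served at the end with the help of a matching. Reserving part of the capacity for medium demands is the idea of the $\delta$-tank lemma of~\cite{FMRS}. Our tour is the shorter of the Christofides--Serdyukov tour and the tour of~\cite{ZX26b}. When $b=0$, the latter accounts for most of our gain over~\cite{ZX25}. When $b/a$ is large, our analysis does not use it at all.

The new ingredient is the replenishment rule. It groups the possible loads by their residue modulo the current demand, and it either rotates a group or leaves it fixed. The load therefore stays uniformly distributed. The vehicle needs no backup goods and takes less cargo back to the depot. The rule also turns many returns to the depot into deferrals. As a result, two customers who nearly fill an optimal tour are often both deferred, and then they can share a tour.

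\textbf{Known Demands.}
We show that on every tour, one \emph{marked} customer can be served more cheaply than tour partitioning predicts. To do so, we partition outward from that customer in both directions, using two coupled random loads. The saving depends only on the marked customer, so it can be added to the objective of the matroid parity problem of~\cite{ZX26b}. Comparing the result with a matching-based solution gives the ratio $2.4$.

\section{Notations}
Let $v_0$ be the depot, $V'$ the set of customers, and $w$ the metric. For $v\in V'$, put $l_v=w(v_0,v)$ and $h_v=2l_v$. We write $x^+=\max\{x,0\}$, and $U[0,\lambda)$ for the uniform distribution on $[0,\lambda)$.

A \emph{tour} $T$ is a closed walk from the depot with no intermediate visit to the depot. Its length is $w(T)$, and $v\in T$ means that $v$ is one of its customers. Put
\[
P(T)=\max_{v\in T}h_v,\qquad\text{so that}\qquad P(T)\le w(T).
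\]
An \emph{itinerary} is a collection of tours, and $Cu(\cdot)$ denotes cumulative cost. The \emph{single tour} of $v$ carries exactly the demand of $v$ to $v$ and returns empty.

\subsection{Problem Definitions}
\begin{definition}[Unsplittable Cu-VRPSD]
The input consists of the metric, a capacity $Q$, numbers $a,b\ge0$, and independent demands $\chi_v\in[0,Q]$, none almost surely zero. The value of $\chi_v$ is revealed at the first visit to $v$. The vehicle loads only at the depot, carries at most $Q$, and takes undelivered goods back to the depot. It may visit a customer several times but must deliver each demand in one visit. Traversing an edge $e$ with load $x$ costs $(a+bx)w(e)$. The goal is a policy of minimum expected cost.
\end{definition}

Cu-VRP is the case of known demands. By scaling, let $Q=1$. If $a=0$, it is optimal to inspect all customers with an empty vehicle and then use single tours~\cite{ZX25}. We therefore assume $a=1$ and write $b=2\beta$ with $\beta\ge0$. A trip between $v$ and the depot in both directions, with loads summing to $x$, then costs $h_v(1+\beta x)$.

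\subsection{The Lower Bounds}
For a demand vector $d$, let $\OPT(d)$ be the minimum cost of an itinerary that serves $d$ and visits every customer, including those with zero demand. Every feasible policy visits all customers~\cite{GNR12}, so its expected cost is at least $\EE[\OPT(\chi)]$. Hence it suffices to compare with $\OPT(d)$ for each fixed $d$.

Let $\T^*$ attain $\OPT(d)$. Shortcutting a visit at which nothing is delivered does not increase the cost, so we may assume that the tours of $\T^*$ partition $V'$. For $T\in\T^*$, define $\xi(T)$ by
\[
Cu(T)=w(T)+\beta\sum_{v\in T}h_vd_v+\xi(T).
\]

\begin{lemma}\label{lem:lb}
For $T\in\T^*$, we have $\xi(T)\ge0$. Any two customers $x,y\in T$ can be served by one tour whose cost is less than that of their two single tours by at least $h_x+h_y-w(T)-\xi(T)$.
\end{lemma}
\begin{proof}
Let $t_v\ge l_v$ be the distance from the depot to $v$ along $T$. Then $Cu(T)\ge w(T)+2\beta\sum_{v\in T}d_vt_v$, so $\xi(T)\ge2\beta\sum_{v\in T}d_v(t_v-l_v)\ge0$. Shortcut $T$ to $x$ and $y$, and load only their demands. This tour costs at most
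\[
w(T)+2\beta(d_xt_x+d_yt_y)\le w(T)+\beta(h_xd_x+h_yd_y)+\xi(T).
\]
The two single tours cost $h_x+h_y+\beta(h_xd_x+h_yd_y)$.
\end{proof}

\subsection{The Tours}
The next lemma, with $\sigma=0$, is due to Zhao and Xiao~\cite{ZX26b}. We need it with rewards. This changes only the weights in their construction, which we reproduce for completeness.

\begin{lemma}\label{lem:parity}
Given rewards $\sigma_v\ge0$, one can compute in polynomial time a family $\mathcal S$ of tours partitioning $V'$, with a marked customer $z(S)\in S$ for each $S\in\mathcal S$, such that
\[
\sum_{S\in\mathcal S}\bigl(w(S)-\sigma_{z(S)}\bigr)\le\sum_{T\in\T}\bigl(2w(T)-h_{z(T)}-\sigma_{z(T)}\bigr)
\]
for every family $\T$ of tours partitioning $V'$ and every choice of customers $z(T)\in T$.
\end{lemma}
\begin{proof}
Suppose that the edges of a multigraph are partitioned into weighted pairs, called lines. A \emph{parity base} is a set of lines whose edges form a spanning tree in each component. A parity base of minimum weight can be found in polynomial time~\cite{IK22}.

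Let $X$ contain two copies $v^-,v^+$ of each customer $v$, both located at $v$. Build two disjoint multigraphs, $G_1$ on $X\cup\{r_1\}$ and $G_2$ on $X\cup\{r_2\}$, from the following lines.
\begin{enumerate}
\item For distinct $x,y\in X$: an edge $xy$ in each graph, with weight $2w(x,y)$.
\item For distinct $x,y\in X$: edges $r_1x$ and $r_1y$ in $G_1$, with weight $2l_x+2l_y$.
\item For $v\in V'$: edges $r_2v^-$ and $r_2v^+$ in $G_2$, with weight $-h_v-\sigma_v$.
\end{enumerate}

Given $\T$, shortcut repeated visits and cut each tour $T$ at $z=z(T)$ into two paths from the depot, ending at $z^-$ and $z^+$. Replace every other customer by its two copies in succession. Select the type-2 line of the two depot edges, the type-1 lines of the other edges, and the type-3 line of $z$. Over all $T$, this is a parity base whose weight is the right-hand side of the lemma.

Now take a parity base of minimum weight. Its type-1 lines form a forest on $X$, and each component has exactly one selected edge to $r_1$ and exactly one to $r_2$. The selected type-3 lines therefore pair up the components. Identify $r_1$ with the depot. For the type-3 line of $z$, the two paired components and their depot edges form two trees, of total length $C$, say. Each contains a path of length at least $l_z$ from the depot to a copy of $z$. Traversing these two paths once and all other edges twice gives a tour through $z$ of length at most $2C-h_z$. Mark $z$ on this tour. Finally, keep each unmarked customer on just one tour and shortcut. The left-hand side of the lemma is at most the weight of the base.
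\end{proof}

Apply the lemma with $\sigma=0$ and shortcut the concatenated tours to a TSP tour. Let $H$ be the shorter of this tour and a $1.5$-approximate TSP tour. Then $H$ depends only on the metric, and for every $d$,
\begin{equation}\label{eq:H}
w(H)\le\min\Bigl\{\frac32\sum_{T\in\T^*}w(T),\ \sum_{T\in\T^*}\bigl(2w(T)-P(T)\bigr)\Bigr\}.
\end{equation}

\section{An Algorithm for Unsplittable Cu-VRPSD}
\subsection{The Algorithm}
For $\lambda\in(0,1]$ and a single demand $d\in[0,1]$, define
\[
m_\lambda(d)=\bigl(\min\{d,\ \lambda-d,\ 1-2d\}\bigr)^+,\qquad
f_\lambda(d)=\min\Bigl\{1,\ \frac{d+(d+\lambda-1)^+}{\lambda}\Bigr\}.
\]
Note that $f_\lambda(d)\le d/\lambda$ whenever $\lambda\le1/2$.

Suppose that the vehicle reaches a customer $v$ of demand $d$ with load $R\in[0,\lambda)$. If $d=0$, it moves on. Otherwise it applies the following \emph{$\lambda$-rule}.

\textbf{Case 1: $(R\bmod d)\ge m_\lambda(d)$.} The vehicle \emph{defers} $v$ and leaves with load $R$. It does so even if $R\ge d$.

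\textbf{Case 2: $(R\bmod d)<m_\lambda(d)$ and $R\ge d$.} It serves $v$ and leaves with load $R-d$.

\textbf{Case 3: $R<m_\lambda(d)$.} Let $y$ be the first of $R+d,R+2d,\dots$ that is at least $\lambda$. The vehicle makes a \emph{round trip} to the depot. If $y<1$, it comes back with load $y$ and serves $v$. Otherwise it comes back with load $y-d$ and defers $v$. Either way, it leaves $v$ with load $y-d$.

Algorithm~\ref{alg:1} combines this rule with a threshold $\theta$.

\begin{algorithm}[ht]
\caption{A policy for unsplittable Cu-VRPSD ($ALG.1(\lambda,\theta)$)}
\label{alg:1}
\begin{algorithmic}[1]
\State Leave the depot with load $R\sim U[0,\lambda)$ and follow $H$ back to the depot. Defer each customer with $d_v>\theta$ without changing the load, and apply the $\lambda$-rule at every other customer.
\State For every two deferred customers of total demand at most $1$, compute the saving of their cheapest common tour over their two single tours.
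\State Find a matching of maximum total saving. Serve each matched pair by its common tour and the other deferred customers by single tours.
\end{algorithmic}
\end{algorithm}

\subsubsection{The analysis}
\begin{lemma}\label{lem:rule}
Apply the $\lambda$-rule at a customer $v$ of demand $d$ with $R\sim U[0,\lambda)$, and put $m=m_\lambda(d)$.
\begin{enumerate}
\item The load on leaving $v$ has distribution $U[0,\lambda)$.
\item A round trip has probability $m/\lambda$, and a deferral has probability $f_\lambda(d)-m/\lambda$.
\item If a deferral is charged the cost of a single tour, the expected cost of the round trip and the deferral together is $h_v\bigl(f_\lambda(d)+\beta d+\beta m^2/\lambda\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The case $d=0$ is trivial. If $d\ge\min\{\lambda,1/2\}$, then $m=0$, $f_\lambda(d)=1$, and $v$ is always deferred, so the lemma holds. Assume $0<d<\min\{\lambda,1/2\}$.

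Partition $[0,\lambda)$ into the chains $C_r=\{r,r+d,r+2d,\dots\}\cap[0,\lambda)$ for $r\in[0,d)$. For a function $\varphi$ of the load,
\begin{equation}\label{eq:chain}
\EE[\varphi(R)]=\frac1\lambda\int_0^d\sum_{x\in C_r}\varphi(x)\,dr.
\end{equation}
The rule fixes $C_r$ pointwise if $r\ge m$ and permutes it cyclically if $r<m$. This proves the first statement.

A round trip occurs exactly when $R<m$. Put $k=|C_r|$ and $y=r+kd$. We claim that the number of round trips and deferrals, summed over $C_r$, is $1$ if $y<1$ and $2$ otherwise. For $r<m$, this is Case~3. For $r\ge m$, there are two possibilities.
\begin{itemize}
\item If $r\ge\lambda-d$, then $k=1$ and $y<2d<1$. There is one deferral.
\item Otherwise $1-2d\le r<\lambda-d$. Then $k=2$ and $y\ge1$. There are two deferrals.
\end{itemize}
The map $r\mapsto y$ is a measure-preserving bijection from $[0,d)$ to $[\lambda,\lambda+d)$. By~\eqref{eq:chain}, the expected number of round trips and deferrals is $(d+(\lambda+d-1)^+)/\lambda=f_\lambda(d)$. This proves the second statement.

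Finally, sum over $C_r$ the loads on all legs of the round trips and single tours. The sum is $kd$ if $r\ge m$, and $r+y=kd+2r$ if $r<m$. By~\eqref{eq:chain}, its expectation is $d+\frac1\lambda\int_0^m2r\,dr=d+m^2/\lambda$.
\end{proof}

We will choose $(\lambda,\theta)$ at random before the vehicle starts. Given their distribution, put $\kappa=1+\beta\,\EE[\lambda]$ and
\[
F(d)=\EE\bigl[f_\lambda(d)\mathbf 1_{d\le\theta}+\mathbf 1_{d>\theta}\bigr],\qquad
W(d)=\EE\Bigl[\frac{m_\lambda(d)^2}{\lambda}\mathbf 1_{d\le\theta}\Bigr].
\]
For fixed demands, call a set $S$ of customers \emph{feasible} if its total demand is at most $1$. Let $S_2$ consist of its two customers of largest demand, with ties broken by index. Let $\pi(S)$ be the probability that both are deferred. If $|S|<2$, put $S_2=\emptyset$ and $\pi(S)=0$.

\begin{definition}\label{def:good}
The number $\beta$ is \emph{good} for a distribution of $(\lambda,\theta)$ if there is $t\in[0,\kappa]$ such that, for every demand vector and every feasible set $S$, some $\omega\in[0,\pi(S)]$ satisfies
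\begin{align}
\frac{3\kappa+t}2+\omega&\le2.7,\label{eq:C1}\\
\frac{3\kappa-t}2+\omega+\sum_{v\in S}g_v^+&\le2.7,\label{eq:C2}
\end{align}
where $g_v=F(d_v)+\beta W(d_v)-1.7\beta d_v-\omega\mathbf 1_{v\in S_2}$.
\end{definition}

\begin{lemma}\label{lem:good}
For a fixed distribution of $(\lambda,\theta)$, the good values of $\beta$ form an interval. If $\beta$ is good, the expected cost of $ALG.1(\lambda,\theta)$ is at most $2.7\cdot\OPT(d)$ for every demand vector $d$.
\end{lemma}
\begin{proof}
The quantities $F$, $W$ and $\pi$ do not depend on $\beta$. Thus all constraints in Definition~\ref{def:good} are convex in $(\beta,t,\omega)$, which gives the first statement.

By Lemma~\ref{lem:rule}, the expected load on every edge of $H$ is $\EE[\lambda]/2$. So following $H$ costs $\kappa\,w(H)$ in expectation. Taking the two bounds in~\eqref{eq:H} with weights $\kappa-t$ and $t$ gives
\[
\kappa\,w(H)\le\sum_{T\in\T^*}\Bigl(\frac{3\kappa+t}2\,w(T)-tP(T)\Bigr).
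\]
Before the saving of the matching is subtracted, customer $v$ adds $h_v(F(d_v)+\beta d_v+\beta W(d_v))$ in expectation.

For $T\in\T^*$, let $S$ be its customer set and let $\omega_T$ be given by Definition~\ref{def:good}. The pairs $S_2$ of different tours are disjoint. One candidate matching uses such a pair whenever both members are deferred and the saving is positive. By Lemma~\ref{lem:lb}, the tour $T$ contributes an expected saving of at least $\omega_T(\sum_{v\in S_2}h_v-w(T)-\xi(T))$.

Put $A_T=(3\kappa+t)/2+\omega_T$. The expected cost is therefore at most the sum over $T\in\T^*$ of
\[
A_T\,w(T)-tP(T)+\sum_{v\in T}h_vg_v+2.7\beta\sum_{v\in T}h_vd_v+\omega_T\,\xi(T).
\]
By~\eqref{eq:C2}, and then by~\eqref{eq:C1} and $P(T)\le w(T)$,
\[
-tP(T)+\sum_{v\in T}h_vg_v\le P(T)\Bigl(\sum_{v\in T}g_v^+-t\Bigr)\le(2.7-A_T)P(T)\le(2.7-A_T)\,w(T).
\]
Since $\omega_T\le1$ and $\xi(T)\ge0$, the term of $T$ is at most $2.7\cdot Cu(T)$.
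\end{proof}

\subsubsection{The application}
Algorithm~\ref{alg:app} specifies the distribution of the parameters.

\begin{algorithm}[ht]
\caption{A $2.7$-approximation algorithm for unsplittable Cu-VRPSD ($APPROX.1$)}
\label{alg:app}
\begin{algorithmic}[1]
\If{$\beta\le0.6$}
\State Run $ALG.1(3/4,1)$ with probability $9/10$, and $ALG.1(3/4,1/4)$ otherwise.\label{line:A}
\Else
\State Put $s=\min\{1,1.7/\beta\}$. Run $ALG.1(s/2,1)$ with probability $3/4$, and $ALG.1(3s/8,1)$ otherwise.\label{line:B}
\EndIf
\end{algorithmic}
\end{algorithm}

For the distribution in Line~\ref{line:A}, we have $\kappa=1+3\beta/4$ and
\begin{equation}\label{eq:FW}
\bigl(F(d),W(d)\bigr)=
\begin{cases}
\bigl(\frac43d,\ \frac43d^2\bigr), & 0\le d\le\frac14,\\[2pt]
\bigl(\frac{12}5d-\frac15,\ \frac65\min\{d,1-2d\}^2\bigr), & \frac14<d\le\frac12,\\[2pt]
(1,\ 0), & \frac12<d\le1.
\end{cases}
\end{equation}
The sum of $F$ over a feasible set can be as large as $2$. The next lemma shows that the matching recovers the excess over $1.7$. It assumes nothing about the correlation between deferrals.

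\begin{lemma}\label{lem:pair}
For the distribution in Line~\ref{line:A}, every feasible set $S$ satisfies $\sum_{v\in S}F(d_v)\le1.7+\pi(S)$.
\end{lemma}
\begin{proof}
Put $e(d)=F(d)-4d/3$. On the three ranges in~\eqref{eq:FW}, it equals $0$, $\frac{16}{15}d-\frac15$ and $1-\frac43d$, so $e(d)\le1/3$ throughout. It suffices to show that $E=\sum_{v\in S}e(d_v)$ is at most $\frac{11}{30}+\pi(S)$.

At most three demands in $S$ exceed $1/4$. If at most one does, then $E\le1/3$. Otherwise write $S_2=\{x,y\}$ with $d_x\ge d_y>1/4$. Both are deferred when $\theta=1/4$, so $\pi(S)\ge1/10$.

\textbf{Case 1: three demands exceed $1/4$.} All three are below $1/2$. Hence $E\le\frac{16}{15}-\frac35=\frac{11}{30}+\frac1{10}$.

\textbf{Case 2: exactly two do, and $d_x>1/2$.} Then $x$ is always deferred. The value $F(d_y)$ is the sum of the probabilities of a round trip and of a deferral at $y$, and the former is at most $4d_y/3$. Thus $\pi(S)\ge e(d_y)$ and $E\le\frac13+\pi(S)$.

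\textbf{Case 3: exactly two do, and $d_x\le1/2$.} Put $D=d_x+d_y$. Then
\[
E=\frac{11}{30}+\frac1{10}+\frac{16D-13}{15}.
\]
Condition on $\theta=1$. By Lemma~\ref{lem:rule}, a demand $d\in(1/4,1/2]$ is deferred with probability at least $\frac{8d-1}3-\frac43(1-2d)=\frac{16d-5}3$. So $x$ and $y$ are both deferred with probability at least $\frac{16D-10}3-1$. Therefore
\[
\pi(S)\ge\frac1{10}+\frac9{10}\cdot\frac{(16D-13)^+}3\ge E-\frac{11}{30}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:small}
Every $\beta\in[0,0.6]$ is good for the distribution in Line~\ref{line:A}.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:good}, it suffices to check the two endpoints.

\textbf{Case 1: $\beta=0$.} Take $t=\kappa=1$ and $\omega=(\sum_{v\in S}F(d_v)-1.7)^+$. Lemma~\ref{lem:pair} gives $\omega\le\pi(S)$. Since $F(d)\le2d$, we have $\omega\le0.3$, so~\eqref{eq:C1} holds. For $v\in S_2$ we have $F(d_v)\ge\pi(S)\ge\omega$, so all $g_v$ are nonnegative. The left side of~\eqref{eq:C2} is then $1+\sum_{v\in S}F(d_v)-\omega\le2.7$.

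\textbf{Case 2: $\beta=0.6$.} Here $\kappa=1.45$. Take $t=1.05$ and $\omega=0$, so that~\eqref{eq:C1} holds with equality. We claim that $F(d)+0.6W(d)\le2.04d$. This is immediate from~\eqref{eq:FW} for $d\le1/4$ and for $d>1/2$. On each of $(1/4,1/3]$ and $[1/3,1/2]$, the left side is convex. Its values at $1/4$ (from the right), $1/3$ and $1/2$ are $0.445$, $0.68$ and $1$, which proves the claim. Hence $g_v\le1.02d_v$, and the left side of~\eqref{eq:C2} is at most $1.65+1.02<2.7$.
\end{proof}

\begin{lemma}\label{lem:large}
Every $\beta\ge0.6$ is good for the corresponding distribution in Line~\ref{line:B}.
\end{lemma}
\begin{proof}
We have $\EE[\lambda]=15s/32$. Since $\lambda\le1/2$, we also have $F(d)\le d\,\EE[1/\lambda]=13d/(6s)$.

Next we show that $W(d)\le5d/12$. For $\lambda\le1/2$, the ratio $m_\lambda(d)^2/(\lambda d)$ equals $d/\lambda$ on $(0,\lambda/2]$. On $[\lambda/2,\lambda]$ it equals the convex decreasing function $(\lambda-d)^2/(\lambda d)$, and afterwards it is $0$. Thus $W(d)/d$ increases up to $3s/16$, is convex on $[3s/16,s/4]$, and does not increase after $s/4$. Its values at these two points are
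\[
\frac34\cdot\frac38+\frac14\cdot\frac12=\frac{13}{32}\qquad\text{and}\qquad\frac34\cdot\frac12+\frac14\cdot\frac16=\frac5{12},
\]
and the second is the larger.

Take $\omega=0$ and put $\beta'=s\beta=\min\{\beta,1.7\}$. Then
\[
\kappa=1+\frac{15}{32}\beta',\qquad g_v\le\frac{d_v}s\Bigl(\frac{13}6-\frac{77}{60}\beta'\Bigr).
\]
If $\beta\ge1.7$, then $\kappa<1.8$ and $g_v\le0$, so $t=0$ satisfies both conditions. If $\beta=0.6$, then $s=1$, $\kappa<1.29$ and $\sum_{v\in S}g_v^+<1.4$, so $t=\kappa$ satisfies both. The distribution is the same for all $\beta\in[0.6,1.7]$, so Lemma~\ref{lem:good} covers the remaining values.
\end{proof}

The tour $H$ and the matching are computable in polynomial time. Lemmas~\ref{lem:good}, \ref{lem:small} and~\ref{lem:large} now give the main result.

\begin{theorem}\label{thm:main}
Unsplittable Cu-VRPSD has a randomized $2.7$-approximation algorithm for all $a,b\ge0$. The algorithm does not use the demand distributions, and its expected cost is at most $2.7\cdot\OPT(d)$ for every realization $d$.
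\end{theorem}

\begin{corollary}\label{cor:vrpsd}
Unsplittable VRPSD has a randomized $2.7$-approximation algorithm.
\end{corollary}

\section{Two Algorithms for Known Demands}
In this section, the $\lambda$-rule is only simulated, and deferred customers get single tours. The following observation removes the randomness.

\begin{remark}\label{rem:det}
At each customer, the $\lambda$-rule splits $[0,\lambda)$ into $O(1)$ intervals, on each of which it takes one action and translates the load. This is clear if $m_\lambda(d)=d$, and otherwise $d>\lambda/3$, so $R<3d$. Since the load update is a bijection, the initial loads fall into $O(n)$ computable intervals with the same sequence of actions. We try one load from each interval and keep the best outcome.
\end{remark}

\subsection{The First Algorithm}
We first consider VRP, that is, $\beta=0$. Put $\mu(d)=\min\{d,\,0.3,\,1-d\}$. The next lemma gives the saving at a marked customer.

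\begin{lemma}\label{lem:mark}
Given a tour $S$ and a customer $z\in S$, one can compute in polynomial time a feasible itinerary for the customers of $S$ of length at most
\[
w(S)+\sum_{v\in S}h_vf_{0.7}(d_v)-\frac{h_z\,\mu(d_z)}{0.7}.
\]
\end{lemma}
\begin{proof}
Put $\lambda=0.7$ and $d=d_z$, and let $c\in[0,\lambda]$ be chosen below. Draw $R_1\sim U[0,\lambda)$ and put $R_2=(c-R_1)\bmod\lambda$. Then $R_2$ is also uniform. The sum $R_1+R_2$ equals $c$ with probability $c/\lambda$, and $c+\lambda$ with the remaining probability.

Split $S$ into two paths from $z$ to the depot. On path $i$, start at $z$ with load $R_i$ and apply the $\lambda$-rule to the customers after $z$. By Lemma~\ref{lem:rule}, the expected total length, including single tours, is $w(S)+\sum_{v\in S\setminus\{z\}}h_vf_\lambda(d_v)$.

The result consists of feasible tours and two initial walks from $z$ to the depot, where walk $i$ delivers at most $R_i$. There are three ways to complete it.
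\begin{itemize}
\item If $R_1+R_2+d\le1$, join the two walks at $z$ into one tour that also serves $z$. This adds nothing.
\item If $R_1+R_2\le1$, join the two walks and give $z$ a single tour. This adds $h_z$.
\item In any case, we can close each walk by an edge $v_0z$ and give $z$ a single tour. This adds $2h_z$.
\end{itemize}
We use the cheapest available option and bound its expected cost.

\textbf{Case 1: $d\le0.3$.} Take $c=\lambda$. The first option always applies, and $f_\lambda(d)-\mu(d)/\lambda=0$.

\textbf{Case 2: $0.3<d\le0.5$.} Take $c=1-d$. By the first and third options, the expected addition is at most $2h_z(1-c/\lambda)=h_z(2d-0.6)/\lambda=h_z(f_\lambda(d)-\mu(d)/\lambda)$.

\textbf{Case 3: $d>0.5$.} Take $c=\mu(d)$. Then $c+d\le1$ and $c+\lambda\le1$. By the first two options, the expected addition is at most $h_z(1-c/\lambda)=h_z(f_\lambda(d)-\mu(d)/\lambda)$.

So the bound holds in expectation. By Remark~\ref{rem:det}, applied to both paths, only $O(n)$ values of $R_1$ need to be tried.
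\end{proof}

\begin{algorithm}[ht]
\caption{A $2.4$-approximation algorithm for unsplittable VRP ($APPROX.2$)}
\begin{algorithmic}[1]
\State Apply Lemma~\ref{lem:parity} with $\sigma_v=h_v\,\mu(d_v)/0.7$. Apply Lemma~\ref{lem:mark} to each resulting tour and its marked customer. Call the itinerary $\T_1$.
\State Give each pair $x,y$ with $d_x+d_y\le1$ the weight
\[h_xf_{0.75}(d_x)+h_yf_{0.75}(d_y)-\bigl(l_x+w(x,y)+l_y\bigr),\]
and find a matching $M$ of maximum weight.
\State Serve each pair of $M$ by one tour. Shortcut $H$ to the other customers and serve them by the $0.75$-rule with the best initial load. Call the itinerary $\T_2$.
\State Return the shorter of $\T_1$ and $\T_2$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:vrp}
$APPROX.2$ is a deterministic $2.4$-approximation algorithm for unsplittable VRP.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:parity} and~\ref{lem:mark}, every choice of customers $z(T)\in T$ satisfies
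\begin{equation}\label{eq:T1}
w(\T_1)\le\sum_{T\in\T^*}\bigl(2w(T)-h_{z(T)}-\sigma_{z(T)}\bigr)+\sum_{v\in V'}h_vf_{0.7}(d_v).
\end{equation}
Call a customer \emph{big} if its demand exceeds $1/4$. In each tour of $\T^*$ with at least two big customers, call the two largest \emph{paired}. These pairs form a candidate for $M$, and the pair of $T$ can be served with length at most $w(T)$. By~\eqref{eq:H} and Lemma~\ref{lem:rule},
\begin{equation}\label{eq:T2}
w(\T_2)\le\sum_{T\in\T^*}\bigl(2w(T)-P(T)\bigr)+\sum_{T\text{ with a pair}}w(T)+\sum_{v\text{ unpaired}}h_vf_{0.75}(d_v).
\end{equation}

Define $\nu_v=0$ if $v$ is not big, $\nu_v=\min\{1,2d_v\}$ if $v$ is the only big customer of its tour, and $\nu_v=d_v$ otherwise. These numbers sum to at most $1$ on each tour. Choose $z(T)=v$ with probability $\nu_v$, and a customer of $T$ farthest from the depot with the remaining probability. Writing $P=P(T)$, we get
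\[
\EE\bigl[h_{z(T)}+\sigma_{z(T)}\bigr]\ge P-\sum_{v\in T}\nu_v(P-h_v)+\sum_{v\in T}\nu_v\sigma_v.
\]

Now add $0.7$ times the expectation of~\eqref{eq:T1} to $0.3$ times~\eqref{eq:T2}. If $T$ has a pair, write its extra term $0.3w(T)$ as $0.3(w(T)-P)$ plus $0.15P$ for each paired customer. The contribution of any tour $T$ is then at most
\begin{equation}\label{eq:contr}
2w(T)-P+0.3\bigl(w(T)-P\bigr)+\sum_{v\in T}\bigl(A_v(P-h_v)+B_vh_v\bigr),
\end{equation}
where, with $d=d_v$,
\[
(A_v,B_v)=
\begin{cases}
\bigl(0.7\nu_v+0.15,\ \ 0.7f_{0.7}(d)-\nu_v\mu(d)+0.15\bigr), & v\text{ paired},\\
\bigl(0.7\nu_v,\ \ 0.7f_{0.7}(d)-\nu_v\mu(d)+0.3f_{0.75}(d)\bigr), & v\text{ unpaired}.
\end{cases}
\]

We claim that $A_v,B_v\le1.4d$. For an unpaired customer, $\nu_v\le2d$ gives the bound on $A_v$. For a paired one, $A_v=0.7d+0.15\le1.4d$ since $d>1/4$. If $v$ is not big, then $B_v=d+0.4d$. For a big customer, $B_v$ is given by the following table. A third big customer has $d\le1/3$.
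\[
\begin{array}{c|c|c|c}
 & 0.25<d\le0.3 & 0.3<d\le0.5 & d>0.5\\
\hline
\text{only big customer} & 1.8d-0.1-2d^2 & 2.2d-0.4 & \max\{0.7,d\}\\
\text{paired customer} & d+0.15-d^2 & 1.7d-0.15 & 0.85-d\,\mu(d)\\
\text{third big customer} & 1.8d-0.1-d^2 & 2.5d-0.4 &
\end{array}
\]
In the first column, the claim follows from $0.4d-0.1\le0.02<d^2$ and $0.4d+d^2>0.15$. In the second column, it is equivalent to $d\le1/2$ for the first two rows and to $d\le4/11$ for the third. In the last column, the first entry is at most $1.4d$ since $d>0.5$. The second entry is $0.85-0.3d\le1.4d$ if $d\le0.7$, and at most $0.85<1.4d$ otherwise.

Since $0\le h_v\le P$ and $\sum_{v\in T}d_v\le1$, the sum in~\eqref{eq:contr} is at most $1.4P$. Hence~\eqref{eq:contr} is at most $2.3w(T)+0.1P\le2.4w(T)$. Summing over $\T^*$ gives $0.7w(\T_1)+0.3w(\T_2)\le2.4\,w(\T^*)$.
\end{proof}

\subsection{The Second Algorithm}
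We return to general $\beta$. With known demands, each tour can load exactly what it delivers.

\begin{algorithm}[ht]
\caption{A $2.58$-approximation algorithm for unsplittable Cu-VRP ($APPROX.3$)}
\begin{algorithmic}[1]
\State Put $\lambda=1/2$ if $\beta\le4/3$, and $\lambda=2/(3\beta)$ otherwise. Apply the $\lambda$-rule along $H$ and remove all undelivered goods from each tour. Let $\T_3$ be the cheapest outcome over all initial loads.
\State Run $APPROX.2$, load each tour exactly, and orient it in its cheaper direction. Call the itinerary $\T_4$.
\State Return the cheaper of $\T_3$ and $\T_4$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:cu}
$APPROX.3$ is a deterministic $2.58$-approximation algorithm for unsplittable Cu-VRP. Its ratio is at most $2.5$ when $\beta\ge1/2$.
\end{theorem}
\begin{proof}
Let $\T^*$ be optimal for the cumulative objective, and scale the metric so that $w(\T^*)=1$; the case $w(\T^*)=0$ is trivial. Put $\eta=\sum_{v\in V'}h_vd_v$. Then $\eta\le\sum_{T\in\T^*}P(T)\le1$, and Lemma~\ref{lem:lb} gives $Cu(\T^*)\ge1+\beta\eta$.

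Consider the $\lambda$-rule with a uniform initial load. A round trip at $v$ ends a tour of length at least $h_v$, and this tour carried $R$ undelivered units all the way. Removing them saves at least $2\beta Rh_v$. In expectation this is $\beta h_vm_\lambda(d_v)^2/\lambda$, which cancels the last term in Lemma~\ref{lem:rule}. With $f_\lambda(d)\le d/\lambda$ and~\eqref{eq:H}, we obtain
\begin{equation}\label{eq:T3}
Cu(\T_3)\le(1+\beta\lambda)\bigl(\min\{1.5,\,2-\eta\}+\eta/\lambda\bigr).
\end{equation}

For $\T_4$, we use the reversal argument of~\cite{ZX25}. The loads on an edge in the two orientations of a tour sum to at most $1$. So the cheaper orientation costs at most $1+\beta$ times the length. Since $\T^*$ is feasible for VRP, Theorem~\ref{thm:vrp} gives $Cu(\T_4)\le2.4(1+\beta)$.

\textbf{Case 1: $\beta\ge4/3$.} The bound~\eqref{eq:T3} is at most $\frac53(1.5+1.5\beta\eta)=2.5(1+\beta\eta)$.

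\textbf{Case 2: $1/2\le\beta<4/3$.} The bound~\eqref{eq:T3} is linear in $\eta$ on $[0,1/2]$ and on $[1/2,1]$. At $\eta=0,1/2,1$, it equals $1+\beta/2$ times $1.5$, $2.5$ and $3$, respectively. Each value is at most $2.5(1+\beta\eta)$.

\textbf{Case 3: $\beta<1/2$.} By~\eqref{eq:T3}, $Cu(\T_3)\le(1+\beta/2)(2+\eta)$. Suppose that both itineraries cost more than $2.58(1+\beta\eta)$. Then
\[
\eta(1-2.08\beta)>0.58-\beta>0\qquad\text{and}\qquad2.58\beta\eta<2.4\beta-0.18.
\]
Eliminating $\eta$ gives $2.58\beta(0.58-\beta)<(2.4\beta-0.18)(1-2.08\beta)$, that is,
\[
2.412\beta^2-1.278\beta+0.18<0.
\]
This is impossible, because $1.278^2<4\cdot2.412\cdot0.18$.
\end{proof}

\section{Conclusion}
We obtained the ratio $2.7$ for unsplittable Cu-VRPSD over the whole range of cost parameters, and the ratios $2.4$ and $2.58$ for unsplittable VRP and Cu-VRP.

The natural goal is to match the splittable ratios, namely $2.5$ for the cumulative problems~\cite{ZX25} and $2$ for VRP and VRPSD~\cite{ZX26b}. We have not reached it in general, although Theorem~\ref{thm:cu} gives $2.5$ for Cu-VRP whenever $bQ\ge a$. Our stronger bounds for known demands rely on marking customers whose demands are known to be large. We do not know how to obtain a comparable saving when the tours must be chosen from the demand distributions alone.

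\end{document}
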